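\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\me}{\mu_{\mathrm{el}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Infrared problem for self-interacting fields]
{Infrared problem for the Nelson model\\ with a self-interacting field\\
on static space-times}
\author{Claude}
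\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a confined electron coupled to a self-interacting scalar field on
a static space-time. For reflection positive ferromagnetic fields, such as
$\varphi^4$ fields in the unbroken phase, we show that the existence of a
ground state is decided by the convergence of $\int^\infty tG(t)\dd t$, where
$G$ is the Euclidean two-point function of the interacting field without the
electron. The charge and the self-coupling are arbitrary. For the critical
$\varphi^4$ field on the four-dimensional lattice with a variable mass $m(x)$,
there is no ground state if $\sum m^2(x)(1+|x|)^{-1}<\infty$, and there is one
if $m(x)\geq a(1+|x|)^{-1}\log(2+|x|)$ with $a$ large. We also treat the
relativistic fields $\varphi^4_2$, $\varphi^4_3$ and a lattice field outside a
Schwarzschild black hole.
\end{abstract}
\maketitle

\section{Introduction}

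Most non-perturbative results on quantum fields in curved space-times concern
free fields. G\'erard, Hiroshima, Panati and Suzuki \cite{GHPS1} proposed the
Nelson model on a static space-time as a first step towards interacting
theories. They asked whether its Hamiltonian has a \emph{ground state}, that
is, whether the cloud of soft bosons around a charge is a vector in the Hilbert
space of the vacuum. If it is not, one speaks of an \emph{infrared problem}.

In their model the bosons interact with the electron but not with each other.
Our goal is to answer the same question when the field is itself interacting,
with no smallness assumption on either interaction.

\subsection{The Nelson model with a free field}
The Nelson Hamiltonian is
\begin{equation}\label{formal}
H=K+\Hf-\varphi(\rho_X).
\end{equation}
Here $K$ is the Hamiltonian of a confined electron with position $X$,
$\rho_X\geq0$ is its charge density, and $\Hf=\dd\Gamma(\omega)$ is the
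Hamiltonian of a free field. On Minkowski space-time a ground state exists if
$\omega^{-3/2}\rho\in L^2$ \cite{Sp,G}. There is none for the massless field in
three space dimensions \cite{LMS,DG}.

On a static space-time, $\omega^2$ is an elliptic operator with variable
coefficients and a mass term $m^2(x)$. A ground state exists if
$m(x)\geq a(1+|x|)^{-1}$ \cite{GHPS1}, and does not exist if
$m(x)\leq C(1+|x|)^{-1-\epsilon}$ \cite{GHPS2}.

\subsection{The Nelson model with a self-interacting field}
We keep (\ref{formal}), but take for $\Hf$ a quantization of
\begin{equation}\label{formalf}
\int\Big(\frac12\pi^2+\frac12\varphi\,h\varphi+\frac{g(x)}4\varphi^4\Big)\dd x,
\end{equation}
with $h$ a second order elliptic operator. The self-interaction has no spatial
cutoff. The Hilbert space is that of the interacting vacuum $\Omega$, and $\Hf$
need not have a spectral gap.

The proofs quoted above use either the pull-through formula or the explicit
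integration of a Gaussian field. Neither is available for (\ref{formalf}). The
closest rigorous results known to us still have a free field in the bulk.
Hidaka \cite{Hi} constructs a ground state when $\varphi(\rho_X)$ is replaced
by a quartic polynomial in this one smeared field. In \cite{BHKP}, Ising
correlation inequalities are applied to the spin of the spin-boson model after
the bosons have been integrated out; see also \cite{HP}.

In the physics literature a static charge in an interacting critical field is
called a \emph{pinning field}. Scaling arguments predict that it is a relevant
perturbation if $\varphi$ has scaling dimension less than $1$, see e.g.\
\cite{CKM,FRV}. Four space-time dimensions are the marginal case.

\subsection{The infrared problem}
For a test function $f$ we set
\begin{equation}\label{defI}
G_f(t):=(\varphi(f)\Omega|\e^{-|t|\Hf}\varphi(f)\Omega),\qquad
I(f):=\int_0^\infty(1+t)G_f(t)\dd t.
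\end{equation}
Thus $I(f)<\infty$ iff $\varphi(f)\Omega\in\operatorname{Dom}\Hf^{-1}$, i.e.\
iff the first order correction to the ground state is a vector.

Our main result, Thm.~\ref{main}, says that for ferromagnetic fields this first
order test is exact. If $I(f)=\infty$ for some $f\geq0$ which lies below the
charge density with positive probability, then $H$ has no ground state. If
$I(\rho_X)$ is finite and controlled by the confining potential, then $H$ has a
ground state. No spatial symmetry or asymptotic flatness is needed. For free
fields this gives back the theorems of \cite{GHPS1,GHPS2} from their heat
kernel bounds.

In Sect.~\ref{appl} we deduce the following for $\varphi^4$ fields, at every
value of the self-coupling.
\begin{enumerate}
\item In dimension $1+3$, with a lattice cutoff, the critical field has an
infrared problem. With a variable mass the threshold is $m(x)\sim|x|^{-1}$ up
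to logarithms, as for the free field (Thm.~\ref{mass}).
\item For the relativistic fields $\varphi^4_2$ and $\varphi^4_3$ in the
unbroken phase, a ground state exists iff the field is massive
(Thm.~\ref{rel}).
\item On any spatial lattice, and for an electron restricted to finitely many
sites, existence depends only on the field (Thm.~\ref{graph}). Outside a
Schwarzschild black hole it fails for every boson mass (Thm.~\ref{bh}).
\item An unconfined electron in the critical four-dimensional field has no
ground state at total momentum $0$ (Thm.~\ref{free}).
\end{enumerate}
We do not remove the logarithmic gap in (1), and we do not treat broken phases
or charge densities of variable sign.

The main difficulty is the absence of a ground state. The self-interaction
screens the charge, so the field around the electron is smaller than linear
response predicts. One has to show that screening never cures the divergence.
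We do this by switching on the charge progressively, starting from the end of
its world line farthest from the point of observation. With this ordering,
Ginibre's inequality bounds the nonlinear correction by the same integral $I$
that governs the linear term (Prop.~\ref{key}).

\subsection{Notation}
The Euclidean time axis $\TT$ is $\rr$ or $\zz$, and $\dd t$ is the Lebesgue or
counting measure. If $\TT=\zz$, the symbol $\int_a^b$ gives weight $\frac12$ to
the two end points, while $\int_{[a,b)}$ is an ordinary sum. We write $|x|$ for
the supremum norm and $|x|_1$ for the $\ell^1$ norm. Scalar products are
denoted by $(\cdot|\cdot)$, expectations over the field by $\av{\cdot}$, and
cumulants by $\av{A;B}$, $\av{A;B;C}$. The constants $c,C>0$ may change from
line to line.

\section{Self-interacting fields on static space-times}\label{fields}

\subsection{Nonlinear Klein-Gordon equation}
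Consider on $\rr^{1+3}$ the static metric
$-\lambda\dd t^2+\lambda^{-1}k_{\alpha\beta}\dd x^\alpha\dd x^\beta$ and the
equation $\Box\phi+m^2\phi+g\phi^3=0$. The substitution
$\phi\to\lambda|k|^{-1/4}\phi$ of \cite[Sect.~2]{GHPS1} turns it into
\[
\partial_t^2\phi+h\phi+g(x)\phi^3=0,\qquad
h=-\lambda\Delta_k\lambda+\lambda m^2,\quad g(x)=g\lambda^3|k|^{-1/2},
\]
whose Hamiltonian is (\ref{formalf}). For every metric, the Euclidean action is
time independent, even in $\phi$ and ferromagnetic. These are the only
properties that we will use.

\subsection{Quantized fields}\label{examples}
We describe a quantized field by its Euclidean version. This is a family of
real random variables $\phi(t,f)$, $t\in\TT$, depending linearly on $f$ in a
space $\cD$ of real functions of the space variable. We have four examples in
mind.

\medskip\noindent(a) \emph{Free fields.}
Here $\cD=\mathcal{S}(\rr^3)$ and $\phi$ is Gaussian with covariance
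$(2\omega)^{-1}\e^{-|t-s|\omega}$, for $\omega=h^{1/2}$ as in \cite{GHPS1}.

\medskip\noindent(b) \emph{Fields on a spatial lattice.}
Let $\Sigma$ be a connected, locally finite graph, $\cD$ the finitely supported
functions on $\Sigma$, and $\TT=\rr$. Let $g_x\geq0$, and let $h$ be a real
symmetric matrix whose off-diagonal entries are negative on edges and zero
otherwise. For finite $\Lambda\subset\Sigma$ we assume that the potential in
\[
H_\Lambda=\sum_{x\in\Lambda}\Big(-\frac12\partial_{\varphi_x}^2
+\frac{g_x}4\varphi_x^4\Big)
+\frac12\sum_{x,y\in\Lambda}h_{xy}\varphi_x\varphi_y
\]
is confining. By Griffiths' inequalities, the moments of the ground state
process of $H_\Lambda$ increase with $\Lambda$. We assume that
$\sup_\Lambda\av{\varphi_x^2}_\Lambda<\infty$ for each $x$, and let $\phi$ be
the limit as $\Lambda\uparrow\Sigma$.

\medskip\noindent(c) \emph{The $\varphi^4_4$ field with a variable mass.}
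In four dimensions a cutoff has to be kept, since the scaling limits are
Gaussian \cite{ADC}. We take $\TT=\zz$ and $\cD$ the finitely supported
functions on $\zz^3$. Each site $u=(t,x)\in\zz^4$ carries the measure
$\e^{-g\varphi^4-\kappa\varphi^2}\dd\varphi$ with $g>0$, $\kappa\in\rr$, or the
Ising measure. Let $\beta_c$ be the critical nearest neighbor coupling. Given
$m:\zz^3\to[0,\infty)$, we take the infinite volume limit, with free boundary
conditions, for the weight $\exp(\sum J_{uv}\varphi_u\varphi_v)$. The sum is
over edges, and
\[
J_{(t,x),(t',x')}=\sqrt{\beta(x)\beta(x')},\qquad
\beta(x)=\frac{\beta_c}{1+m^2(x)}.
\]
So $m=0$ is the critical field. For a Gaussian single site measure, the
rescaling $\varphi\to\beta(x)^{-1/2}\varphi$ shows that this prescription gives
the free field of mass $\sqrt8\,m(x)$.

\medskip\noindent(d) \emph{Relativistic fields.}
Let $d=1$ or $2$. On $\varepsilon\zz^{1+d}$ consider the infinite volume
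Dirichlet state with action density
$\frac12|\nabla\varphi|^2+\frac g4\varphi^4+\frac12(r+a_\varepsilon)\varphi^2$,
where $a_\varepsilon$ is the usual mass counterterm \cite{BFSo}. By a
$\varphi^4_{1+d}$ field we mean a limit, in the sense of moments, of such
states with $\varepsilon_n\to0$ and $r_n$ bounded, each having finite
susceptibility. The susceptibilities need not be bounded in $n$, so critical
limits are allowed. The infrared bound \cite{FSS} gives
\[
\av{(\phi(t,f)-\phi(s,f))^2}\leq|t-s|\,\|f\|_{L^2}^2,
\]
so sharp time fields exist for $f\in\cD=C_c(\rr^d)$. The two-point function is
a positive measure $S(\dd z)$ on $\rr^{1+d}$. We call the field \emph{massive}
if $\int\e^{\theta|z|}S(\dd z)<\infty$ for some $\theta>0$.

\section{The Nelson Hamiltonian with a self-interacting field}

\subsection{Electron Hamiltonian}
We work in the ground state representation of the electron, on
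$L^2(\cX,\me)$ for a standard probability space $(\cX,\me)$. We assume:
\begin{itemize}
\item[(E1)] $K\geq0$ is selfadjoint, and $\e^{-tK}$ is the transition semigroup
of a stationary, reversible, measurable Markov process $(X_t)_{t\in\rr}$.
\item[(E2)] $\e^{-K}$ is compact and positivity improving.
\end{itemize}
We denote by $\PP$ the law of the process and its expectation. Examples are the
confined Hamiltonians of \cite{GHPS2}, the operator $-\Delta+W$ on
$\ell^2(\zz^3)$ with $W\to+\infty$, and irreducible reversible chains on a
finite set. If $\cX$ is one point, the electron is a static charge.

\subsection{Field Hamiltonian}
We assume that the $\phi(t,f)$ generate the $\sigma$-algebra of a separable
probability space, and that $t\mapsto\phi(t,f)$ is continuous in $L^2$.
\begin{itemize}
\item[(B1)] The law of $\phi$ is invariant under $\phi\to-\phi$, time
translations $\tau_t$ and time reflection $\Theta$. If $F\in L^2$ depends only
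on the field at times $\geq0$, then $\av{\overline{\Theta F}\,\tau_tF}\geq0$
for all $t\geq0$.
\end{itemize}
The Osterwalder-Schrader construction \cite{GJ,K} gives a Hilbert space
$\cH_{\rm f}$ with scalar product $\av{\overline{\Theta F}F'}$. The vacuum
$\Omega$ is the class of $1$, $\varphi(f)\Omega$ is the class of $\phi(0,f)$,
and $\tau_t$ induces $\e^{-t\Hf}$ with $\Hf\geq0$. (If $\TT=\zz$, a Hamiltonian
is minus the logarithm of a transfer matrix, and equals $+\infty$ on its
kernel.) The function $G_f$ in (\ref{defI}) is non-negative and non-increasing
in $|t|$, and
\begin{equation}\label{cs}
|\av{\phi(s,f)\phi(t,f')}|\leq\tfrac12\big(G_f(t-s)+G_{f'}(t-s)\big).
\end{equation}

Let $\cC$ be the closed convex cone in $L^2$ generated by the $\phi(t,f)$ with
$f\geq0$. For $\eta\in\cC$ we set $Z(\eta)=\av{\e^\eta}$ and
$\av{F}_\eta=\av{F\e^\eta}/Z(\eta)$. Our other hypotheses are:
\begin{itemize}
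\item[(B2)] For all $\eta,\eta_1,\eta_2,\eta_3\in\cC$ one has $Z(\eta)<\infty$
and
\[
\av{\eta_1;\eta_2}_\eta\geq0,\qquad
-2\av{\eta_2}_\eta\av{\eta_1;\eta_3}_\eta\leq\av{\eta_1;\eta_2;\eta_3}_\eta\leq0.
\]
\item[(B3)] $G_f(t)\to0$ as $t\to\infty$, for all $f\in\cD$.
\end{itemize}
Condition (B3) says that the symmetry $\phi\to-\phi$ is not broken.

The derivative of a cumulant with respect to $\eta$ is the next cumulant. Hence
(B2) implies that $\av{\eta_1}_\eta$ increases when an element of $\cC$ is
added to $\eta$, and that
\begin{gather}
0\leq\av{\eta_1;\eta_2}_\eta\leq\av{\eta_1\eta_2},\qquad
0\leq\av{\eta_1}_\eta\leq\av{\eta_1\eta},\label{lin}\\
1\leq Z(\eta)\leq\e^{\av{\eta^2}/2},\qquad
1\leq\frac{Z(\eta_1+\eta_2)}{Z(\eta_1)Z(\eta_2)}\leq\e^{\av{\eta_1\eta_2}}.
\label{mult}
\end{gather}

\begin{lemma}
The fields (a)--(d) satisfy (B1) and (B2). Condition (B3) holds in cases (a)
and (c), and in case (d) if $d=2$.
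\end{lemma}
\begin{proof}
(B1) is standard \cite{GJ}. In case (a) third cumulants vanish and
$\omega^{-1}\e^{-|t|\omega}$ is positivity preserving, which gives (B2).

For a finite $\varphi^4$ or Ising ferromagnet in a non-negative external field,
the first inequality in (B2) is Griffiths' and the last is the GHS inequality
\cite{GHS,SG}. For the remaining one, let primes denote an independent copy.
Ginibre's inequality \cite{Gi} gives
\[
0\leq\tfrac12\av{(\eta_1-\eta_1')(\eta_2+\eta_2')(\eta_3-\eta_3')}_\eta
=\av{\eta_1;\eta_2;\eta_3}_\eta+2\av{\eta_2}_\eta\av{\eta_1;\eta_3}_\eta.
\]
The fields (b)--(d) are limits of such ferromagnets, after discretizing time in
case (b). The first bound in (\ref{mult}) gives the uniform integrability
needed to pass to these limits and to the closed cone $\cC$.

Finally (B3) follows from $\operatorname{Ker}\omega=\{0\}$ in case (a), and
from the infrared bound in the other two cases.
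\end{proof}

\subsection{Nelson Hamiltonian}
We fix charge densities $\rho_X\in\cD$, $X\in\cX$, and assume:
\begin{itemize}
\item[(N1)] $\rho_X\geq0$, and $X\mapsto\phi(0,\rho_X)\in L^2$ is bounded and
measurable.
\end{itemize}
For each path of the electron we set
$\Phi_{a,b}:=\int_a^b\phi(t,\rho_{X_t})\dd t\in\cC$. To have a Hamiltonian
which is bounded below, we assume the stability bound
\begin{itemize}
\item[(N2)] $Z(\Phi_{0,T})\leq\e^{C_0T}$ for all $T\geq1$ and almost all paths.
\end{itemize}
By (\ref{cs}) and (\ref{mult}), (N2) holds as soon as
\begin{equation}\label{stab}
\sup_X\int_0^\infty G_{\rho_X}(t)\dd t<\infty.
\end{equation}

We define $H$ by the Feynman-Kac formula, following Klein and Landau
\cite{KL,K}. Let $\mathcal{E}$ be the space of functions of the electron and
the field at times $\geq0$ which belong to all $L^p$, $p<\infty$. We equip it
with the form $(F|F')=\PP\av{\overline{\Theta F}F'}$, where $\Theta$ and
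$\tau_t$ now act on both processes. By (B1) and the Markov property of $X$,
this form is positive, with separated completion
\[
\cH=L^2(\cX,\me)\otimes\cH_{\rm f}.
\]
For $T\in\TT$, $T\geq0$, we set
\[
U_TF:=\e^{\Phi_{0,T}}\tau_TF,\qquad Z_T:=(1|U_T1)=\PP[Z(\Phi_{0,T})].
\]

\begin{lemma}\label{FK}
The maps $U_T$ induce a semigroup $\e^{-TH}$ of bounded positive operators on
$\cH$, and $E:=\inf\sigma(H)=-\lim T^{-1}\log Z_T$. The function
$z(T):=\e^{ET}Z_T$ decreases to $\gamma:=\|\one_{\{E\}}(H)1\|^2$, and $H$ has a
ground state iff $\gamma>0$.
\end{lemma}
\begin{proof}
By (\ref{mult}), $U_T$ is a semigroup on $\mathcal{E}$. The reflection
$t\to T-t$ shows that it is symmetric. Set $E=-\limsup T^{-1}\log Z_T$, which
is finite by (N2). For bounded $F$ we have
\begin{equation}\label{dom}
|(F|U_TF)|\leq\|F\|_\infty^2Z_T.
\end{equation}
Iterating the Schwarz inequality gives
$\|U_TF\|\leq\|F\|^{1-2^{-n}}\|U_{2^nT}F\|^{2^{-n}}$. Using (\ref{dom}) and
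letting $n\to\infty$, we get $\|U_TF\|\leq\e^{-ET}\|F\|$. This extends to
$\mathcal{E}$ by approximation in $L^4$.

If $\TT=\rr$, then $U_TF\to F$ in $L^2$ as $T\to0$, so the semigroup is
strongly continuous. If $\TT=\zz$, then
$U_1=\e^{\varphi(\rho_X)/2}(\e^{-K}\otimes\e^{-\Hf})\e^{\varphi(\rho_X)/2}\geq0$.
In both cases $U_T=\e^{-TH}$ with $H\geq E$. The statements on $E$ and $z$
follow from the spectral theorem for the vector $1$. Finally (\ref{dom}) gives
$\|\one_{\{E\}}(H)F\|^2\leq\|F\|_\infty^2\gamma$ for a dense set of vectors
$F$.
\end{proof}

We call $H$ the \emph{Nelson Hamiltonian}. In case (a) it is the operator of
\cite{GHPS1,GHPS2}, up to $\varphi\to-\varphi$. For free fields, the use of the
overlap $\gamma$ goes back to \cite{Sp,LMS}. We will need the probability
measure on electron paths
\[
\dd\nu_T:=Z_T^{-1}Z(\Phi_{0,T})\,\dd\PP.
\]

\section{Existence and absence of a ground state}

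In this section we prove our main result.

\begin{theorem}\label{main}
Assume (E1), (E2), (B1)--(B3), (N1) and (N2).
\begin{enumerate}
\item Suppose that there are $f\in\cD$ and a set $B\subset\cX$ of positive
measure such that $\rho_X\geq f\geq0$ for $X\in B$, and $I(f)=\infty$. Then $H$
has no ground state.
\item Suppose that for some $\epsilon,C>0$ and all integers $T\geq1$,
\begin{equation}\label{IR}
\PP\Big[\exp\Big(\epsilon\int_0^TI(\rho_{X_t})\dd t\Big)\Big]\leq\e^{CT}.
\end{equation}
Then $H$ has a ground state.
\end{enumerate}
\end{theorem}

\begin{remark}
For a static charge the two cases are complementary. If $f\geq0$, $q\neq0$ and
(N2) holds, then $\Hf-q\varphi(f)$ has a ground state iff
$\varphi(f)\Omega\in\operatorname{Dom}\Hf^{-1}$.
\end{remark}

\begin{remark}\label{remIR}
Condition (\ref{IR}) holds if $I(\rho_X)$ is bounded. If $\TT=\rr$, it holds
when $I(\rho_X)\leq C(K+1)$ as quadratic forms, by the Feynman-Kac formula. If
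$\TT=\zz$, it holds when $F:=\e^{\epsilon I(\rho_X)}\leq C(K+1)$, since its
left hand side is at most $\|\e^{-K/2}F\e^{-K/2}\|^{T+1}$.
\end{remark}

\begin{remark}
For a free field, $2I(f)=\|\omega^{-1}f\|^2+\|\omega^{-3/2}f\|^2$. The upper
bound on $\omega^{-3}$ in \cite{GHPS1} then gives case (2), and the Gaussian
lower bound in \cite{GHPS2} gives case (1).
\end{remark}

\subsection{A lower bound on the response of the field}
By (\ref{lin}), the response to a source is at most linear. The next inequality
goes in the other direction.

\begin{proposition}\label{key}
Assume (B1), (B2). Let $Y,\eta_1,\dots,\eta_L\in\cC$ and
$\eta=\eta_1+\dots+\eta_L$. Then
\[
\av{Y}_\eta\geq\sum_{n=1}^L\av{Y\eta_n}
\Big(1-2\sum_{i\leq n\leq l}\av{\eta_i\eta_l}\Big).
\]
\end{proposition}
\begin{proof}
For $0\leq s\leq L$, let $\av{\cdot}_s$ be the expectation with source
$\sum_n\min(1,(n-s)_+)\eta_n$. This source equals $\eta$ at $s=0$ and vanishes
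at $s=L$. For $n-1<s<n$ it involves only $\eta_n,\dots,\eta_L$, and its
derivative is $-\eta_n$. Therefore
\[
\av{Y}_\eta=\sum_{i=1}^L\int_{i-1}^i\av{Y;\eta_i}_s\,\dd s,\qquad
\av{Y;\eta_i}_s=\av{Y\eta_i}+\int_s^L\av{Y;\eta_i;\eta_{\lceil r\rceil}}_r\,\dd r,
\]
both integrals being Lebesgue integrals. For $n-1<r<n$, (B2) and (\ref{lin})
give
\[
\av{Y;\eta_i;\eta_n}_r\geq-2\av{\eta_i}_r\av{Y;\eta_n}_r
\geq-2\av{Y\eta_n}\sum_{l\geq n}\av{\eta_i\eta_l}.
\]
If $i-1<s<i$, only the values $n\geq i$ occur in the integral over $r$, so
\[
\av{Y;\eta_i}_s\geq\av{Y\eta_i}
-2\sum_{n\geq i}\av{Y\eta_n}\sum_{l\geq n}\av{\eta_i\eta_l}.
\]
Summing over $i$ proves the proposition.
\end{proof}

Only pairs $i,l$ on opposite sides of $n$ appear in the correction. For a
source on a time interval of length $L$ they contribute about
$\int_0^LtG_f(t)\dd t$, whereas the sum over all pairs is at least of order
$L$.

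\subsection{Proof of Thm.~\ref{main} (1)}\label{absence}
Suppose that $H$ has a ground state, and let $\Psi=\one_{\{E\}}(H)1$. By
Lemma~\ref{FK}, $\gamma=\|\Psi\|^2>0$ and
\begin{equation}\label{conv}
Z_T^{-1}\e^{-TH}1\to\gamma^{-1}\Psi\quad\text{as }T\to\infty.
\end{equation}
We write $G=G_f$ and set, for integers $L\geq1$,
\[
I_L:=\sum_{r=0}^L(1+r)G(r),\qquad
\widehat Y_L:=\int_{[1,L+1)}\phi(t,f)\dd t,\qquad Y_L:=\Theta\widehat Y_L.
\]
Since $G$ is monotone and $I(f)=\infty$, we have $I_L\to\infty$. We will obtain
incompatible bounds on
\begin{equation}\label{ML}
M_L:=\lim_{T\to\infty}\nu_T\big[\av{Y_L}_{\Phi_{0,T}}\big]
=\lim_{T\to\infty}Z_T^{-1}(\widehat Y_L|\e^{-TH}1)
=\gamma^{-1}(\widehat Y_L|\Psi).
\end{equation}

\medskip\noindent\emph{Step 1: upper bound.}
As a vector, $\widehat Y_L=1\otimes\int_{[1,L+1)}\e^{-t\Hf}\varphi(f)\Omega\,\dd t$.
Hence
\[
\|\widehat Y_L\|^2\leq\sum_{n,l=1}^LG(\max(n,l))\leq2I_L.
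\]
For each $\delta>0$, the vectors $\one_{[\delta,\infty]}(\Hf)\widehat Y_L$ are
bounded uniformly in $L$. By (B3), $\one_{\{0\}}(\Hf)\widehat Y_L=0$. It
follows that $I_L^{-1/2}\widehat Y_L\to0$ weakly, and so
\begin{equation}\label{upper}
M_L=o(I_L^{1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: the electron spends a positive fraction of time
in $B$.}
The component of $\e^{-TH}1$ along $\Omega$ is the function
$u_T(X)=\PP[Z(\Phi_{0,T})\,|\,X_0=X]$. Thus $\e^{ET}u_T$ converges in $L^2$ to
the component $u\geq0$ of $\Psi$, and $\int u\,\dd\me=\gamma$. By (\ref{mult}),
$Z(\Phi_{0,T+1})\geq Z(\Phi_{1,T+1})$, so $u_{T+1}\geq\e^{-K}u_T$. Therefore
$u\geq\e^E\e^{-K}u>0$ a.e., by (E2). In particular $\one_B\Psi\neq0$.

Next, by (\ref{conv}),
\[
\nu_T(X_t\in B)=Z_T^{-1}(\e^{-tH}1|\one_B\e^{-(T-t)H}1)
\xrightarrow[T\to\infty]{}\gamma^{-1}(\e^{-t(H-E)}1|\one_B\Psi).
\]
The right hand side tends to $\gamma^{-1}\|\one_B\Psi\|^2>0$ as $t\to\infty$.
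Let $\theta_n=\int_{[n,n+1)}\one_B(X_t)\dd t$. We conclude that there are $b>0$
and $n_0\geq1$ with
\begin{equation}\label{frac}
\lim_{T\to\infty}\nu_T[\theta_n]\geq b\quad\text{for }n\geq n_0.
\end{equation}

\medskip\noindent\emph{Step 3: lower bound.}
Let $\epsilon=(12I_L)^{-1/2}$, with $L$ so large that $\epsilon\leq1$. For a
fixed electron path we set
\[
\eta_n=\epsilon\int_{[n,n+1)}\one_B(X_t)\phi(t,f)\dd t,\qquad1\leq n\leq L.
\]
Then $\av{\eta_i\eta_l}\leq\epsilon^2G((l-i-1)_+)$ for $i\leq l$. For given $n$
there are at most $r+2$ pairs $i\leq n\leq l$ with $l-i=r+1$. Hence
\[
2\sum_{i\leq n\leq l}\av{\eta_i\eta_l}
\leq2\epsilon^2\Big(G(0)+\sum_{r=0}^L(r+2)G(r)\Big)\leq6\epsilon^2I_L=\frac12.
\]
If $T\geq L+1$, then $\Phi_{0,T}-\sum_n\eta_n\in\cC$. By monotonicity in the
source and Prop.~\ref{key},
\begin{equation}\label{half}
\av{Y_L}_{\Phi_{0,T}}\geq\frac12\sum_{n=1}^L\av{Y_L\eta_n}.
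\end{equation}
Moreover $\av{Y_L\eta_n}\geq\epsilon\theta_n\sum_{l=1}^LG(n+l+2)$. We integrate
(\ref{half}) against $\nu_T$, let $T\to\infty$ and use (\ref{frac}). This gives
\[
M_L\geq\frac{\epsilon b}2\sum_{r=0}^L(r-2-n_0)_+G(r)
\geq\frac{\epsilon b}2\Big(\frac12I_L-C\Big),
\]
with $C$ independent of $L$. Thus $M_L\geq cI_L^{1/2}$ for large $L$, which
contradicts (\ref{upper}). \qed

\subsection{Proof of Thm.~\ref{main} (2)}
We will show that there is a constant $C_2$ such that, for every integer
$T\geq4$,
\begin{equation}\label{sub}
z(T)\leq C_2\,z(n)z(T-n)\quad\text{for some integer }n\in[T/4,3T/4].
\end{equation}
This suffices. Indeed if $\gamma=0$, choose an integer $N\geq1$ with
$C_2z(N)\leq\e^{-1}$. Then $C_2z(T)\leq\e^{-T/4N}$ for $N\leq T\leq4N$. By
(\ref{sub}) and induction, the same bound holds for all integers $T\geq N$.
This contradicts $T^{-1}\log z(T)\to0$.

To prove (\ref{sub}), we look for a time $n$ at which both the field and the
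electron path can be cut at a bounded cost. By (N2) and $Z_T\geq1$, we have
$\dd\nu_T/\dd\PP\leq\e^{C_0T}$. Jensen's inequality gives, for $F\geq0$,
\begin{equation}\label{jensen}
\nu_T[F]\leq C_0T+\log\PP[\e^F].
\end{equation}

\medskip\noindent\emph{Step 1: the field.}
Let $D_n=\av{\Phi_{0,n}\Phi_{n,T}}\geq0$. An interval $[s,t]$ contains at most
$1+t-s$ integers. By (\ref{cs}) we therefore have
\[
\sum_{n=1}^{T-1}D_n\leq4\int_0^TI(\rho_{X_t})\dd t,
\]
where the factor $4$ accounts for the end point weights if $\TT=\zz$. By
(\ref{IR}) and (\ref{jensen}), there is $C_1$ independent of $T$ such that
\begin{equation}\label{sumD}
\sum_{n=1}^{T-1}\nu_T[D_n]\leq C_1T.
\end{equation}

\medskip\noindent\emph{Step 2: the electron.}
Set $b=64(C_0+\log2)$. Since $\e^{-K/2}$ is compact, there is $R$ such that
$\me(A)\leq R^{-1}$ implies $\e^b\|\one_A\e^{-K/2}\|^2\leq1$. For such $A$ we
have $\|\e^{-K/2}\e^{b\one_A}\e^{-K/2}\|\leq2$.

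Let $p_n$ be the density with respect to $\me$ of the law of $X_n$ under
$\nu_T$, and let $A_n=\{p_n>R\}$. Then $\me(A_n)\leq R^{-1}$, so
$\PP[\exp(b\sum_{n=1}^{T-1}\one_{A_n}(X_n))]\leq2^T$. By (\ref{jensen}),
\begin{equation}\label{sumA}
\sum_{n=1}^{T-1}\nu_T(X_n\in A_n)\leq T/64.
\end{equation}

\medskip\noindent\emph{Step 3: cutting.}
The interval $[T/4,3T/4]$ contains at least $T/4$ integers. By (\ref{sumD}), at
most $T/16$ of them have $\nu_T[D_n]>16C_1$. By (\ref{sumA}), at most $T/16$
have $\nu_T(X_n\in A_n)>1/4$. Let $n$ be one of the others. By Markov's
inequality,
\begin{equation}\label{good}
\nu_T(X_n\notin A_n,\ D_n\leq64C_1)\geq1/2.
\end{equation}
Set
\[
v(X)=\PP[Z(\Phi_{0,n})\,|\,X_n=X],\qquad w(X)=\PP[Z(\Phi_{n,T})\,|\,X_n=X],
\]
and $q=vw/Z_T$. By the Markov property,
\[
q(X)=Z_T^{-1}\,\PP[Z(\Phi_{0,n})Z(\Phi_{n,T})\,|\,X_n=X].
\]
The second pair of inequalities in (\ref{mult}), together with (\ref{good}),
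gives
\[
q\leq p_n,\qquad
\int_{A_n^c}q\,\dd\me\geq\nu_T\big[\one_{\{X_n\notin A_n\}}\e^{-D_n}\big]
\geq\tfrac12\e^{-64C_1}.
\]
On $A_n^c$ we have $q\leq R$, hence $q^{1/2}\geq R^{-1/2}q$. Since
$\int v\,\dd\me=Z_n$ and $\int w\,\dd\me=Z_{T-n}$, the Schwarz inequality
yields
\[
\frac{Z_nZ_{T-n}}{Z_T}\geq\Big(\int q^{1/2}\dd\me\Big)^2
\geq\frac{\e^{-128C_1}}{4R}.
\]
This is (\ref{sub}), and the proof of Thm.~\ref{main} is complete. \qed

\section{Applications to $\varphi^4$ fields}\label{appl}

To apply Thm.~\ref{main} it remains to estimate $I(f)$, a quantity which does
not involve the electron. These estimates are proved in Appendix~\ref{app}.

\subsection{Variable mass in four dimensions}
We consider the field (c). The electron Hamiltonian is $-\Delta+W$ on
$\ell^2(\zz^3)$, with $W(X)\geq c|X|^{2\delta}-C$ for some $\delta>0$. We set
$\rho_X=\rho(\cdot-X)$, where $\rho\geq0$ is finitely supported and not zero.

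\begin{theorem}\label{mass}
For each single site measure in (c) there is $a_0>0$ such that:
\begin{enumerate}
\item If $\sum_xm^2(x)(1+|x|)^{-1}<\infty$, then $H$ has no ground state. This
covers $m=0$ and $m(x)\leq C(1+|x|)^{-1-\epsilon}$.
\item If $m(x)\geq a_0(1+|x|)^{-1}\log(2+|x|)$, then $H$ has a ground state.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound (\ref{stab}) follows from (\ref{MMS}). In case (1),
Prop.~\ref{lowmass} gives $x_0$ with $I(\delta_{x_0})=\infty$. There is a site
$X$ with $\rho_X\geq c\delta_{x_0}$, and every site has positive measure. Hence
Thm.~\ref{main} (1) applies.

In case (2), Prop.~\ref{upmass} gives $I(\rho_X)\leq C\log(2+|X|)$. Then
$\e^{\epsilon I(\rho_X)}\leq C(K+1)$ for small $\epsilon$, and we use
Thm.~\ref{main} (2) and Remark~\ref{remIR}.
\end{proof}

\subsection{Relativistic fields}
We consider a field (d) and an electron on $\rr^d$ satisfying (E1), (E2). We
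set $\rho_X=\rho(\cdot-X)$, where $\rho\in C_c(\rr^d)$ is non-negative and not
zero.

\begin{theorem}\label{rel}
If the field is massive, then (B3) and (N2) hold and $H$ has a ground state. If
it is not massive, and (B3) and (N2) hold, then $H$ has no ground state.
\end{theorem}
\begin{proof}
In the massive case $G_f$ decays exponentially for $f\in\cD$, and $I(\rho_X)$
is a finite constant. Otherwise $I(f)=\infty$ for all non-zero $f\geq0$, by
Prop.~\ref{gap}. Since $\rho$ is continuous, each point of $\rr^d$ has a
neighborhood on which $\rho_X$ dominates a fixed such $f$. One of these
neighborhoods has positive measure.
\end{proof}

The second case is that of a critical point, see \cite{MR}. There (N2), which
is needed to define $H$, is a bound of the type known as a $\varphi$-bound
\cite{GJ,SS}. Recall that (B3) is automatic for $\varphi^4_3$.

\subsection{Spatial lattices and black holes}
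We consider a field (b) and an electron with finite configuration space $\cX$.
The densities $\rho_X\geq0$ are finitely supported and not all zero.

\begin{theorem}\label{graph}
Assume (B3) and (N2). Then $H$ has a ground state iff $I(\delta_x)<\infty$ for
one, or equivalently for all, $x\in\Sigma$.
\end{theorem}
\begin{proof}
By Lemma~\ref{hartree}, the numbers $I(\delta_x)$ are all finite or all
infinite. In the first case $I(\rho_X)$ is bounded, since $I^{1/2}$ is a
seminorm. In the second case Thm.~\ref{main} (1) applies with $f=c\delta_x$.
\end{proof}

Outside a Schwarzschild black hole of radius $r_{\rm s}$, let
$\lambda=1-r_{\rm s}/r$ and let $x=r+r_{\rm s}\log(r/r_{\rm s}-1)$ be the
tortoise coordinate. For a boson of mass $m\geq0$ and self-coupling $g\geq0$,
the field $r\phi$ has the Hamiltonian (\ref{formalf}) with
\begin{equation}\label{schw}
h=-\Delta_x-\lambda r^{-2}\Delta_{\mathbb{S}}+\lambda(m^2+r_{\rm s}r^{-3}),
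\qquad g_x=g\lambda r^{-2}.
\end{equation}
We discretize it on $\Sigma=\zz\times\mathbb{S}$, where a finite connected
graph $\mathbb{S}$ replaces the sphere.

\begin{theorem}\label{bh}
For all $m,g\geq0$, the field (\ref{schw}) exists and satisfies (B3) and (N2),
and $H$ has no ground state.
\end{theorem}
\begin{proof}
Combine Thm.~\ref{graph}, (\ref{stab}) and Prop.~\ref{horizon}.
\end{proof}

\subsection{Absence of a ground state for non confined Hamiltonians}
Consider the field (c) with $m=0$, the densities $\rho_X$ of Thm.~\ref{mass},
and $W=0$. The total momentum is then conserved. Let $\PP$ be the law of the
random walk on $\zz^3$ with generator $\Delta$ and $X_0=0$. The Hamiltonian
$H(0)$ at total momentum $0$ is defined on $\cH_{\rm f}$ by
\[
\e^{-TH(0)}F=\PP\big[\e^{\Phi_{0,T}}\tau_{(T,X_T)}F\big],
\]
where $\tau_{(t,x)}$ is the space-time translation. Lemma~\ref{FK} holds for
$H(0)$ with the same proof, the positive operator $\PP[\tau_{(0,X_1)}]$ taking
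the place of $\e^{-K}$. For free fields the following phenomenon goes back to
Fr\"ohlich \cite{F}.

\begin{theorem}\label{free}
$H(0)$ has no ground state.
\end{theorem}
\begin{proof}
After a translation we may assume $\rho(0)>0$. Suppose that there is a ground
state, and use the notation of Subsect.~\ref{absence} with $f=\delta_0$. Then
$G$ is the function $s$ in (\ref{MMS}), and $I_L\to\infty$ by (\ref{DP}).
Formulas (\ref{ML}) and (\ref{upper}) are unchanged.

We now take $\eta_n=\epsilon\phi(n,\delta_{X_n})$, with $L$ so large that
$\epsilon\leq\rho(0)$. By (\ref{MMS}), $\av{\eta_i\eta_l}\leq\epsilon^2G(l-i)$.
So (\ref{half}) still holds.

By (\ref{mult}) and (\ref{MMS}), $Z(\Phi_{0,T})\leq\e^{Cn}Z(\Phi_{n,T})$ for
$1\leq n\leq T$. The last factor depends only on the increments of $X$ after
time $n$, and its mean is $Z_{T-n}\leq Z_T$. Hence there is an integer $R$,
independent of $n$ and $T$, such that
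\[
\nu_T(|X_n|_1>Rn)\leq\e^{Cn}\PP(|X_n|_1>Rn)\leq1/2.
\]
If $|X_n|_1\leq Rn$, then (\ref{MMS}) gives
$\av{Y_L\eta_n}\geq\epsilon\sum_{l=1}^LG((R+1)(n+l))$. Since $G$ is monotone,
\[
M_L\geq\frac\epsilon4\sum_{r=2}^L(r-1)G((R+1)r)\geq\epsilon(cI_L-C).
\]
This contradicts (\ref{upper}).
\end{proof}

\appendix
\section{Bounds for interacting two-point functions}\label{app}

The bounds in this appendix take the place of the heat kernel bounds used for
free fields. We use freely Griffiths' inequalities and the Lebowitz inequality
\cite{Le,GJ}, which states that the fourth cumulant in zero external field is
non-positive.

\subsection{Four-dimensional fields with a variable mass}
Let $S_m(u,v)$ be the two-point function of the field (c). Let $S^\beta(u-v)$
be that of the model with constant coupling $\beta\leq\beta_c$, and set
$S=S^{\beta_c}$ and $s(t)=S(t,0)$. Then $S_m(u,v)\leq S(u-v)$. We recall four
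known results.

First, by the Messager--Miracle-Sol\'e inequalities and the infrared bound (see
\cite[Sect.~1]{DP}), $s$ is non-increasing and
\begin{equation}\label{MMS}
s(|u|_1)\leq S(u)\leq s(|u|)\leq C(1+|u|)^{-2}.
\end{equation}

Second, if $A$ is finite, $z\in A$ and $z'\notin A$, the Simon-Lieb inequality
\cite{Si,Li,BFSp} states that
\begin{equation}\label{SL}
S_m(z,z')\leq\sum_{u\in A,\,v\notin A,\,u\sim v}
\av{\varphi_z\varphi_u}_A\,J_{uv}\,S_m(v,z').
\end{equation}

Third, let $L(\beta)$ be the least $k\geq1$ for which some set $A\ni0$ of
diameter at most $2k$ satisfies
$\beta\sum_{u\in A,v\notin A,u\sim v}\av{\varphi_0\varphi_u}_{A,\beta}<\frac12$.
Then $L(\beta_c)=\infty$, and Duminil-Copin and Panis \cite[Thm.~1.4]{DP}
proved that
\begin{equation}\label{DP}
S^\beta(u)\geq\frac c{|u|^2\log|u|}\quad\text{for }\beta\leq\beta_c,\
2\leq|u|\leq L(\beta).
\end{equation}

Fourth, for small $\delta=\beta_c-\beta>0$, Aizenman and Graham \cite{AG}
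proved that $\sum_uS^\beta(u)\leq C\delta^{-1}|\log\delta|$. Summing
(\ref{DP}) gives $L(\beta)^2/\log L(\beta)\leq C\delta^{-1}|\log\delta|$
whenever $L(\beta)\geq4$. Hence
\begin{equation}\label{length}
L(\beta)\leq C\delta^{-1/2}|\log\delta|.
\end{equation}

\begin{proposition}\label{lowmass}
If $\sum_xm^2(x)(1+|x|)^{-1}<\infty$, then $I(\delta_{x_0})=\infty$ for some
$x_0$.
\end{proposition}
\begin{proof}
Let $z=(0,x_0)$ and $z'=(t,x_0)$ with $t\geq0$. In finite volume, we
interpolate linearly between the couplings $J_{uv}$ and $\beta_c$, and bound
the derivative by the Lebowitz inequality. In the infinite volume limit this
gives
\[
S_m(z,z')\geq s(t)-\sum_{(u,v):\,u\sim v}(\beta_c-J_{uv})S(z-u)S(v-z').
\]
Here $\beta_c-J_{uv}\leq\beta_c(m^2(u)+m^2(v))$. One of $|z-u|$ and $|v-z'|$ is
at least $\lfloor t/2\rfloor$, so one of the two factors $S$ is at most
$s(\lfloor t/2\rfloor)$. Summing the other factor over time with (\ref{MMS}),
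we get
\[
S_m(z,z')\geq s(t)-\alpha(x_0)s(\lfloor t/2\rfloor),\qquad
\alpha(x_0)=C\sum_x\frac{m^2(x)}{1+|x-x_0|}.
\]
The average of $(1+|x-x_0|)^{-1}$ over $|x_0|\leq R$ is at most $C/(R+|x|)$. By
dominated convergence, the average of $\alpha$ tends to $0$ as $R\to\infty$. We
can thus choose $x_0$ with $\alpha(x_0)\leq1/8$. Since
$\sum_{t\leq T}(1+t)s(\lfloor t/2\rfloor)\leq4\sum_{t\leq T}(1+t)s(t)$, we
obtain
\[
\sum_{t=0}^T(1+t)G_{\delta_{x_0}}(t)\geq\frac12\sum_{t=0}^T(1+t)s(t).
\]
The right hand side diverges by (\ref{DP}).
\end{proof}

\begin{proposition}\label{upmass}
There is $a_0$ such that, if $m(x)\geq a_0(1+|x|)^{-1}\log(2+|x|)$, then
\[
G_{\delta_x}(t)\leq\frac C{(1+t)^2}\min\Big(1,\frac{1+|x|}{1+t}\Big),
\qquad t\geq0.
\]
In particular $I(\delta_x)\leq C\log(2+|x|)$.
\end{proposition}
\begin{proof}
For large $r$, all couplings in the box $\{|u|\leq2r\}$ are at most
\[
\beta_r:=\beta_c\big(1+(a_0\log r/3r)^2\big)^{-1}.
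\]
By (\ref{length}), $L(\beta_r)\leq Cr/a_0$ for large $r$, with $C$ independent
of $a_0$. We fix $a_0=4C$. Then $2L(\beta_r)+1\leq r$ for all $r$ larger than
some $r_0$.

Let $r\geq r_0$, $|z|\leq r$ and $|z'|>2r$. We apply (\ref{SL}) to the
translate by $z$ of a set realizing $L(\beta_r)$. This translate and its
neighbors lie in the box, so
\[
\max_{|z|\leq r}S_m(z,z')\leq\frac12\max_{|v|\leq2r}S_m(v,z').
\]
Take $z'=(t,x)$ and $r_x=\max(r_0,|x|)$. If $t\leq2r_x$, the claim follows from
(\ref{MMS}). Otherwise let $n$ be the largest integer with $2^nr_x\leq t/2$.
Iterating $n$ times and using (\ref{MMS}), we find
\[
G_{\delta_x}(t)\leq2^{-n}\max_{|v|\leq t/2}S(v-z')\leq Cr_xt^{-3}.\qedhere
\]
\end{proof}

\subsection{Relativistic fields}
We adapt Simon's argument \cite{Si} for lattice spins. To have bounds uniform
in the lattice spacing, we replace the boundary in (\ref{SL}) by a mass term.

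\begin{lemma}\label{soft}
Consider a $\varphi^4$ measure in a finite box with Dirichlet conditions and
potential $\frac g4\varphi_x^4+\frac12(\nu_x+V_x)\varphi_x^2$, where $V\geq0$.
Its two-point matrix $S^V$ satisfies, entry by entry,
\[
S^0\leq S^V+S^VVS^0,\qquad S^0\leq S^V+S^0VS^V.
\]
\end{lemma}
\begin{proof}
Let $\xi_t$ be the walk generated by the Dirichlet Laplacian and $\ell_t$ its
vector of local times. The random walk representation \cite{BFSp} reads
\begin{gather*}
S^V(x,y)=\int_0^\infty{\rm E}_x\big[\one_{\{\xi_t=y\}}
\e^{-V\cdot\ell_t}\zeta^V(\ell_t)\big]\dd t,\\
\zeta^V(\ell)=\Big\langle\exp\Big(-\sum_u(g\ell_u\varphi_u^2+g\ell_u^2
+\nu_u\ell_u)\Big)\Big\rangle^V.
\end{gather*}
By Griffiths' inequality,
$\log\av{\e^{-g\ell\cdot\varphi^2}}^V
=-\int_0^1\av{g\ell\cdot\varphi^2}^{V+2\theta g\ell}\dd\theta$
increases with $V$. Hence $\zeta^0\leq\zeta^V$. The same representation gives
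\[
\int_0^\infty{\rm E}_u\big[\one_{\{\xi_t=y\}}\zeta^0(\ell+\ell_t)\big]\dd t
=\zeta^0(\ell)S^{2g\ell}(u,y)\leq\zeta^V(\ell)S^0(u,y).
\]
In the representation of $S^0$ we insert
$1=\e^{-V\cdot\ell_t}+\int_0^tV(\xi_{t'})\e^{-V\cdot\ell_{t'}}\dd t'$ and use
the Markov property at time $t'$. This proves the first inequality. The second
is its transpose.
\end{proof}

\begin{proposition}\label{gap}
If a field (d) has $I(f)<\infty$ for some non-zero $f\geq0$, then it is
massive.
\end{proposition}
\begin{proof}
We apply (\ref{cs}) to $f$ and its translates. Since $f$ is bounded below on a
small cube, the $S$-measure of a unit cube centered at $(t,x)$ is at most
$CG_f((|t|-2)_+)$. We sum over $|x|\leq|t|$ and use the invariance of $S$ under
permutations of the axes. As $d\leq2$, we obtain
\begin{equation}\label{int}
\int(1+|z|)^{-1}S(\dd z)<\infty.
\end{equation}

Let $S_n$ be the two-point functions of the approximating lattice fields, and
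$S_n^M$ those with $r_n$ replaced by $r_n+M$. Lattice sums, weighted by
$\varepsilon_n^{1+d}$, are written as integrals. At large mass, i.e.\ at weak
coupling, there is a mass gap uniformly in the lattice spacing \cite{BFSo}. So
we can fix $M,\kappa>0$ with $\sup_n\|\e^{\kappa|z|}S_n^M\|_{L^1}<\infty$.

Let $Q=\{|z|\leq R\}$ and $V=M\one_{Q^c}$. Lemma~\ref{soft} passes to infinite
volume. Applying it twice, we get
\[
S_n\leq S_n^V+S_n^VVS_n,\qquad S_n^V\leq S_n^M+MS_n\one_QS_n^M.
\]
We place the first argument at the origin and set
$a_n=S_n^M+M(\one_QS_n)*S_n^M$ and $k_n=M\one_{Q^c}a_n$. Then
\begin{equation}\label{renew}
S_n\leq a_n+k_n*S_n,\qquad
\|k_n\|_{L^1}\leq C\e^{-\kappa R}+C\int_Q\e^{-\kappa(R-|z|)}S_n(z)\dd z.
\end{equation}
Let $j(R)=\int_Q\e^{-\kappa(R-|z|)}S(\dd z)$. By (\ref{int}),
$\int_1^\infty j(R)R^{-1}\dd R<\infty$, so $\liminf_{R\to\infty}j(R)=0$. The
measures $S_n$ converge vaguely to $S$, and $Q$ is compact. We can therefore
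fix $R$ such that $\|k_n\|_{L^1}\leq1/2$ for large $n$.

For this $R$, the functions $\e^{\kappa|z|}a_n$ and $\e^{\kappa|z|}k_n$ are
bounded in $L^1$. By H\"older's inequality,
$\|\e^{\theta|z|}k_n\|_{L^1}\leq3/4$ for some $\theta\in(0,\kappa)$ independent
of $n$. Each $S_n$ is bounded, so iterating (\ref{renew}) gives
$S_n\leq\sum_{l\geq0}k_n^{*l}*a_n$. Hence $\|\e^{\theta|z|}S_n\|_{L^1}\leq C$,
and we let $n\to\infty$.
\end{proof}

\subsection{Fields on a spatial lattice}
For a field (b), let $G^\Lambda_{xy}(t)$ be the two-point function in the
volume $\Lambda$, and let $w_x=3g_x\sup_\Lambda\av{\varphi_x^2}_\Lambda$.

\begin{lemma}\label{hartree}
Entry by entry, as distributions in $t$,
\begin{equation}\label{SD}
(-\partial_t^2+h_\Lambda)G^\Lambda\leq\delta(t)\,{\rm Id}
\leq(-\partial_t^2+h_\Lambda+w)G^\Lambda.
\end{equation}
Moreover, if $I(\delta_x)<\infty$ for one $x$, then this holds for all $x$.
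\end{lemma}
\begin{proof}
The equation of motion and the commutation relations give
\[
\big((-\partial_t^2+h_\Lambda)G^\Lambda\big)_{xy}(t)
+g_x\av{\varphi_x(t)^3\varphi_y(0)}_\Lambda=\delta(t)\delta_{xy}.
\]
By the Griffiths and Lebowitz inequalities, the second term lies between $0$
and $w_xG^\Lambda_{xy}(t)$. This proves (\ref{SD}).

Let $y$ be a neighbor of $x$, and let $\kappa^2=|h_{xx}|+w_x+1$. By (\ref{SD}),
$(-\partial_t^2+\kappa^2)G^\Lambda_{xz}\geq|h_{xy}|G^\Lambda_{yz}$ for all $z$.
With $k(t)=(2\kappa)^{-1}\e^{-\kappa|t|}$, this gives
$G^\Lambda_{xz}\geq|h_{xy}|\,k*G^\Lambda_{yz}$. We use it for $z=x$ and $z=y$,
and let $\Lambda\uparrow\Sigma$. For $t\geq0$ we find
\[
G_{\delta_x}(t)\geq h_{xy}^2\,(k*k*G_{\delta_y})(t)\geq cG_{\delta_y}(t+1).
\]
The last statement follows, since $\Sigma$ is connected.
\end{proof}

\begin{proposition}\label{horizon}
The field (\ref{schw}) exists, and $\int_0^\infty G_f\,\dd t<\infty$ for all
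$f\in\cD$. Moreover $I(f)=\infty$ for some $f\in\cD$.
\end{proposition}
\begin{proof}
The potential in $h$ is strictly positive at $x=0$. Hence
$|u(x,\sigma)|^2\leq C(1+|x|)(u|hu)$ for $u\in\cD$ and $\sigma\in\mathbb{S}$,
and the diagonal entries of $h_\Lambda^{-1}$ are at most $C(1+|x|)$.

The operator $(-\partial_t^2+h_\Lambda)^{-1}$ has the positive kernel
$\frac12h_\Lambda^{-1/2}\exp(-|t|h_\Lambda^{1/2})$, which dominates $G^\Lambda$
by (\ref{SD}). It follows that
$\av{\varphi_{x,\sigma}^2}_\Lambda\leq C(1+|x|)^{1/2}$, and that each entry of
$\int G^\Lambda\dd t$ is bounded uniformly in $\Lambda$. This proves the first
statement. It also shows that
\[
V(x):=\lambda(m^2+r_{\rm s}r^{-3})+\max_\sigma w_{x,\sigma}
\]
decays exponentially as $x\to-\infty$.

We label the sites $x\leq x_0$ by $y=x_0+1-x\geq1$, and choose $x_0$ so that
$\sum_yyV(y)\leq1/2$. Let $h_1=-\Delta_{\rm D}+V$ on $\{y\geq1\}$, with a
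Dirichlet condition at $y=0$. Let $f$ be the indicator function of
$\{x_0\}\times\mathbb{S}$. We sum the second inequality in (\ref{SD}) over both
angular variables, which removes $\Delta_{\mathbb{S}}$, and restrict it to
$x\leq x_0$. Inverting and letting $\Lambda\uparrow\Sigma$, we get
\[
G_f(t)\geq\tfrac12\big(\delta_1\big|h_1^{-1/2}\exp(-|t|h_1^{1/2})\delta_1\big).
\]
With $p_t=\e^{-th_1}\delta_1$, this gives
\begin{equation}\label{heat}
I(f)\geq\tfrac12(\delta_1|h_1^{-3/2}\delta_1)
=c\int_0^\infty t^{1/2}\|p_t\|^2\dd t.
\end{equation}

We have $0\leq p_t\leq p_t^0:=\e^{t\Delta_{\rm D}}\delta_1$, where
$\int_0^\infty p_t^0(y)\dd t=1$ and $\sum_yy^3p_t^0(y)=1+6t$. Since
$\frac{\dd}{\dd t}\sum_yyp_t(y)=-\sum_yyV(y)p_t(y)$, the first identity gives
$\sum_yyp_t(y)\geq1/2$. By the second, for $t\geq1$ the terms with
$y>6\sqrt t$ contribute at most $1/4$ to this sum. The Schwarz inequality now
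gives $\|p_t\|^2\geq ct^{-3/2}$ for $t\geq1$, so (\ref{heat}) diverges.
\end{proof}

\end{document}
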